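\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\vt{\vartheta}
\def\trace{\mathop{\rm trace}}
\def\Var{\mathop{\rm Var}}
\def\Cov{\mathop{\rm Cov}}
\def\diag{\mathop{\rm diag}}
\def\Sbar{\overline{\Sigma}}
\def\hT{\widehat{\Theta}}
\def\tT{\widetilde{\Theta}}
\def\tS{\widetilde{\Sigma}}
\def\tih{\widetilde{h}}
\def\calM{\mathcal{M}}
\def\calL{\mathcal{L}}
\def\calE{\mathcal{E}}
\def\calK{\mathcal{K}}
\def\qed{\hfill$\square$}

\begin{document}
\title{Sparse Matrix Inversion with Maximum Likelihood:\\ Sharp Limits of Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large the dimension $p$ may be, relative to the sample size $n$, for maximum likelihood to be consistent in a graphical model whose graph is known and has bounded degree. Column-by-column regression is consistent in the spectrum norm whenever $\log p=o(n)$, without being told the graph. We prove that maximum likelihood requires a sample of polynomial size.

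For Gaussian models with unit variances and a bounded precision matrix, and for Ising models with bounded couplings, the boundary is $p=n$. Inconsistency occurs for $p\ge n^{1+\eps}$ on a series-parallel graph of degree three. For Gaussian models with bounded condition number the boundary is $p=n^2$. Inconsistency occurs for $p\ge n^{2+\eps}$ with a precision matrix arbitrarily close to the identity. In all cases some entry is estimated with an error bounded away from zero, although every edge is strong.

It follows that refitting by likelihood after perfect model selection and best subset selection are inconsistent in these models, and that no stationary point of the SCAD or MCP penalized likelihood is consistent for both estimation and selection.
\end{abstract}

\section{Introduction}
We study the estimation of a sparse symmetric matrix $\Theta^*$ from $n$ independent observations of a $p$-vector with density proportional to $\exp(-x^T\Theta^*x/2)$. On $\R^p$ this is the Gaussian graphical model, and $\Theta^*$ is the inverse of the covariance matrix $\Sigma^*$. On $\{-1,1\}^p$ it is the Ising model. In both cases the nonzero off-diagonal entries of $\Theta^*$ are the edges of a graph $G$. We are interested in graphs of bounded maximum degree $d$, with $p$ much larger than $n$.

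The oldest method is maximum likelihood on a given graph, introduced as covariance selection in \cite{Dempster72}. Much is known about the existence of this estimator \cite{Buhl93,Uhler12,BernsteinEA24}. It is also the goal of many procedures for an unknown graph. It is the second step of refitting methods \cite{ZhouRXB11}, and concave penalties are justified by showing that they reproduce it \cite{FanXZ14,LohW17}. Yet the theory of likelihood methods for $p\gg n$ is incomplete. Bounds that use only eigenvalue conditions pass through the Frobenius norm, so $n$ has to exceed the total number of edges \cite{RothmanBLZ08,LamF09,ZhouRXB11}. This agrees with the general theory of exponential families \cite{Portnoy88}. Bounds that allow $n\asymp d^2\log p$ also require control of the $\ell_\infty$ operator norms of $\Sigma^*$ and of the inverse Fisher information \cite{RavikumarWRY11,FanXZ14}.

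A second approach regresses each variable on the others \cite{Besag75,MeinshausenB06,Yuan10,CaiLL11}. Sun and Zhang \cite{SunZ13} proved that the scaled Lasso, applied in this way, has error $O_P(d\sqrt{(\log p)/n})$ in the spectrum norm if $d^2\log p=o(n)$. They assume only that the inverse correlation matrix is bounded in that norm and that the diagonal of $\Theta^*$ is bounded. For Ising models with bounded degree and couplings, node-by-node methods likewise achieve any fixed entrywise accuracy with $O(\log p)$ observations \cite{VuffrayMLC16,KlivansM17}. The gap between the two theories is pointed out for the graphical Lasso in \cite{SunZ13,JankovaG18}. In fixed dimension the likelihood is at least as efficient as the pseudo-likelihood \cite{LiangJ08}, so one might expect the gap to be due to the penalty or to the proofs.

In this paper, we show that the gap belongs to the likelihood itself, and we determine its size. We consider three sets of conditions, each with a constant $M$:
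\begin{itemize}
\item[(G1)] the model is Gaussian, $\diag\Sigma^*=I$ and $\|\Theta^*\|_2\le M$;
\item[(G2)] the model is Gaussian, $\|\Sigma^*\|_2\le M$ and $\|\Theta^*\|_2\le M$;
\item[(I)] the model is Ising and $\max_{j,k}|\Theta^*_{jk}|\le M$.
\end{itemize}
Condition (G1) is that of Sun and Zhang for standardized variables. Our results take the following form when $p$ is a power of $n$.

\begin{theorem}\label{main}
Let $\hT$ be the maximum likelihood estimator on the true graph, and let $p=\lceil n^\nu\rceil$ with a fixed $\nu>0$. Put $\nu^*=1$ under (G1) or (I), and $\nu^*=2$ under (G2).

(i) If $\nu<\nu^*$, then $\|\hT-\Theta^*\|_2=o_P(1)$ for all fixed $d$ and $M$.

(ii) If $\nu>\nu^*$, there exist constants $d$, $M$, $c>0$ and a sequence of models satisfying the condition, with $|\Theta^*_{jk}|\ge c$ on every edge, such that
\[
P\Big\{\max_{j,k}|\hT_{jk}-\Theta^*_{jk}|\ge c\Big\}\to 1 .
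\]
Under (G1) and (I) one can take $d=3$.
\end{theorem}

Thus the likelihood, given the graph, needs exponentially more observations than regression needs without it. To the best of our knowledge, no inconsistency of this estimator on graphs of bounded degree has been published. The graphs in our examples have bounded treewidth, so the estimator is also easy to compute.

The closest earlier phenomenon is the incidental parameter problem of Neyman and Scott \cite{NeymanS48}; see also \cite{SurC19} for logistic regression. There one parameter enters a growing number of conditional distributions, or one conditional distribution has a growing number of parameters. Neither happens here. Each parameter enters the conditional distributions of at most two nodes, and each of these has at most $d+1$ parameters. The likelihood equations nevertheless collect biases of order $1/n$ from distant parts of the graph and deliver their sum to a few entries.

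Section 2 defines the estimator and explains the source of its bias. Section 3 states the upper and lower bounds, and Section 4 constructs the models behind the lower bounds. Section 5 draws consequences for methods that select the graph. Section 6 discusses the scope of the results, and the proofs are collected in Section 7.

We write $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|_{\max}$ for the spectrum, Frobenius and largest entry norms, and $\langle A,B\rangle=\trace(A^TB)$. The map $\Pi$ keeps the diagonal of a matrix and its entries on the edges of $G$, and sets the other entries to zero. If $\Pi A=A$, then $\|A\|_{\max}\le\|A\|_2\le(d+1)\|A\|_{\max}$. With $X$ the $n\times p$ data matrix, we put $\Sbar=X^TX/n$, $\Sigma^*=\E\Sbar$ and $W=\Sbar-\Sigma^*$. For a nonempty word $w$, the word $w^-$ is $w$ without its last letter.

\section{Matrix inversion via maximum likelihood}
Let $\calM(G)$ be the set of symmetric matrices with $\Pi\Theta=\Theta$ that are positive-definite in the Gaussian case and have zero diagonal in the Ising case. Let $\Sigma(\Theta)$ be the matrix of second moments under $\Theta$, which is $\Theta^{-1}$ in the Gaussian case. The log-likelihood is strictly concave on $\calM(G)$. Hence $\Theta\mapsto\Pi\Sigma(\Theta)$ is one-to-one, and the maximum likelihood estimator (MLE) is the unique solution in $\calM(G)$ of
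\begin{equation}\label{score}
\Pi\Sigma(\hT)=\Pi\Sbar .
\end{equation}
If there is no solution we regard the error as infinite. The MLE is computed separately on each connected component of $G$. In the Gaussian case it is equivariant under rescaling of the variables.

The following informal calculation indicates where the difficulty lies. In the Gaussian case let $\calL\Delta=\Pi(\Sigma^*\Delta\Sigma^*)$ for $\Delta=\Pi\Delta$. This is the Fisher information up to a constant factor. Expanding (\ref{score}) to second order gives
\begin{equation}\label{expansion}
\hT-\Theta^*\approx\Delta_1+\calL^{-1}\Pi(\Sigma^*\Delta_1\Sigma^*\Delta_1\Sigma^*),\qquad \Delta_1=-\calL^{-1}\Pi W .
\end{equation}
The operator $\calL^{-1}$ is bounded in the Frobenius norm. This is enough to control each entry of $\Delta_1$, because $W$ has mean zero. The second term has a nonzero mean, the usual bias of order $1/n$ \cite{CoxS68,Firth93}. Under (G2) this mean has Frobenius norm $O(\sqrt p/n)$, but nothing prevents $\calL^{-1}$ from concentrating it on one entry. Under (G1) the long-range correlations allow an even larger bias, of order nearly $p/n$. The work lies in finding models in which this happens, and in controlling the exact solution of (\ref{score}) when the error is no longer small.

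\section{Theoretical properties}
We begin with sufficient conditions for consistency. Parts (i) and (iii) follow by standard arguments and are included to show that the lower bounds are sharp.

\begin{theorem}\label{upper}
Let $d$ and $M$ be fixed, $p\ge2$ and $\Theta^*\in\calM(G)$.

(i) Under (G1), if $p=o(n)$, then $\|\hT-\Theta^*\|_2=O_P(\sqrt{p/n})$.

(ii) Under (G2), if $p\log p=o(n^2)$, then
\[
\|\hT-\Theta^*\|_2=O_P\Big(\sqrt{(\log p)/n}+\sqrt{p\log p}\,/n\Big).
\]

(iii) Under (I), if $p\log n=o(n)$, then $\|\hT-\Theta^*\|_2=O_P(\sqrt{(p\log n)/n})$.
\end{theorem}

The next theorem matches parts (i) and (iii). It also covers approximate solutions of the likelihood equation.

\begin{theorem}\label{linear}
For each $\eps\in(0,1)$ there exist $M$ and $c>0$ with the following property, both under (G1) and under (I). For all large $n$ and all $p\ge n^{1+\eps}$ there is a model satisfying the condition whose graph consists of isolated nodes and a series-parallel graph of maximum degree three, with $|\Theta^*_{jk}|\ge c$ on every edge. In this model, with probability tending to one, the MLE exists and every $\Theta\in\calM(G)$ with
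\begin{equation}\label{tolerance}
\|\Pi\Sigma(\Theta)-\Pi\Sbar\|_{\max}\le n^{-1/2-\eps}
\end{equation}
satisfies $\|\Theta-\Theta^*\|_{\max}\ge c$.
\end{theorem}

The exponent $1/2$ in (\ref{tolerance}) cannot be lowered, since $\Theta^*$ itself matches the sample moments to within $O_P(\sqrt{(\log p)/n})$. The theorem applies to any iterative algorithm that is run to the accuracy (\ref{tolerance}). It also shows that there is no posterior mode near $\Theta^*$ if the partial derivatives of the log prior density are bounded near $\Theta^*$.

The models in Theorem \ref{linear} have long-range correlations. The next theorem shows that a strong bound on the condition number only moves the boundary from $n$ to $n^2$.

\begin{theorem}\label{quadratic}
For each $\eps\in(0,1)$ there exist $d$ and $c>0$ with the following property. For all large $n$ and all $p\ge n^{2+\eps}$ there is a Gaussian model with $\|\Theta^*-I\|_2\le\eps$ whose graph has degree and treewidth at most $d$, with $|\Theta^*_{jk}|\ge c$ on every edge, such that
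\[
P\big\{\|\hT-\Theta^*\|_{\max}\ge c\big\}\to1 .
\]
\end{theorem}

Theorem \ref{main} follows from Theorems \ref{upper}, \ref{linear} and \ref{quadratic}.

\section{Accumulation of bias}
Both constructions create a bias at the leaves of a tree and carry it to the root through correlations between nodes that are not adjacent. The likelihood equation does not tie these correlations to the data.

\subsection{Two trees joined by balanced links}\label{sec-trees}
We treat the Gaussian and Ising cases together. For each binary word $w$ of length $|w|\le L$ take two variables $u_w$ and $u'_w$ with mean zero and variance one. The root pair $(u_\emptyset,u'_\emptyset)$ has correlation $1/2$. Given the preceding levels, $u_w$ is a noisy copy of $u_{w^-}$ with correlation $\theta\in(0,1)$, and $u'_w$ is an independent noisy copy of $u'_{w^-}$ with the same correlation. These are two broadcast processes on a tree \cite{EvansKPS00}, joined by an edge at the root.

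We also join each pair of leaves $(u,u')=(u_w,u'_w)$, $|w|=L$, by a \emph{link} with six new variables $\xi=(x,y,z,z',x',y')$. Let $T$ be the vector of the nine products
\[
ux,\quad uy,\quad xz,\quad yz,\quad zz',\quad x'z',\quad y'z',\quad u'x',\quad u'y',
\]
followed in the Gaussian case by the squares of the six new variables. Consider the conditional densities $\exp\{\vt^TT-\Psi_\vt(u,u')\}$ of $\xi$ given $(u,u')$. The log normalizer is even in $(u,u')$, and quadratic in the Gaussian case, so
\begin{equation}\label{Psi}
\Psi_\vt(u,u')=A_0(\vt)+A_1(\vt)u^2+A_2(\vt)u'^2+B(\vt)uu',
\end{equation}
where $A_1=A_2=0$ in the Ising case. The coefficient $B(\vt)$ is the effective coupling of $u$ and $u'$ through the link. Given the trees, the links are independent, with parameter $\vt^*$ defined by
\[
\vt^{*T}T=\tfrac14\big(ux+uy+xz-yz+zz'+x'z'-y'z'+u'x'+u'y'\big)-\tfrac12\|\xi\|_2^2 .
\]
The last term is omitted in the Ising case. The two paths from $u$ to $z$ cancel, as in a balanced Wheatstone bridge, and so do the two paths from $u'$ to $z'$. Put
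\[
H=\nabla^2B(\vt^*),\qquad \Gamma_r=\nabla^2(A_0+A_1+A_2)(\vt^*)+rH .
\]

\begin{lemma}\label{lm-link}
We have $B(\vt^*)=0$ and $\nabla B(\vt^*)=0$. The matrix $\Gamma_0$ is positive-definite, and there is a constant $\beta>0$ such that $\trace(\Gamma_r^{-1}H)=-2\beta r+O(r^2)$ as $r\to0$.
\end{lemma}

Since $B(\vt^*)=0$, the graph of the joint distribution consists exactly of the two trees, the root edge and the nine edges of each link. It is series-parallel, has maximum degree three, and has fewer than $10\cdot2^L$ nodes. The nonzero entries of $\Theta^*$ are bounded above and below in absolute value by constants depending only on $\theta$. In the Gaussian case the variances of the link variables are also bounded above and below. Rescaling these variables then gives (G1), and changes (\ref{tolerance}) only by a constant factor.

The true effective coupling of each link is zero. By Lemma \ref{lm-link}, its estimate is quadratic in the noise, and we shall see that its mean is about $-\beta\theta^{2L}/(2n)$. The next lemma describes how such a coupling passes from one level to the next. It concerns the conditional density of a pair $(u,u')$, given its parent pair $(v,v')$, proportional to
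\begin{equation}\label{channel}
\exp\big(b_1uv+b_2u'v'+b_3u^2+b_4u'^2+h\,uu'\big).
\end{equation}
The parameters $b_3$ and $b_4$ are absent in the Ising case. The log normalizer has the form (\ref{Psi}) in $(v,v')$, and we write $\tih$ for its coefficient of $vv'$.

\begin{lemma}\label{lm-channel}
There is $c_\theta>0$ with the following property. Let $\delta\le c_\theta$, $|h|\le c_\theta$ and $r\in[0,3/4]$. Let $S_{uv}$ and $S_{u'v'}$ be within $\delta$ of $\theta$. Let $S_{uu}$, $S_{u'u'}$, $S_{vv}$ and $S_{v'v'}$ be within $\delta$ of one, and equal to one in the Ising case. Suppose that $(v,v')$ has second moments $S_{vv}$ and $S_{v'v'}$ and cross moment $r$. Then the parameters $b_i$ can be chosen, smoothly in these quantities, so that (\ref{channel}) reproduces $S_{uv}$, $S_{u'v'}$, $S_{uu}$ and $S_{u'u'}$. With this choice, $R(h,r)=\E uu'$ and $\tih=\tih(h,r)$ satisfy
\begin{equation}\label{transfer}
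R(h,r)=\theta^2r\{1+O(\delta)\}+O(|h|),\qquad \tih(h,r)=\theta^2h\{1+O(\delta+|h|)\}.
\end{equation}
\end{lemma}

The $2^L$ links thus produce a total coupling of order $(2\theta^4)^L/n$ at the root. The MLE has to offset it by changing the weight of the root edge.

\subsection{A tree of cells}\label{sec-cells}
The first construction needs $2\theta^4>1$, which makes $\|\Sigma^*\|_2$ unbounded. Under (G2) we amplify the bias with the Fourier transform of a quadratic form instead. The way in which cells are joined below is reminiscent of the zig-zag product \cite{ReingoldVW02}.

Let $t=4^k$ and $q(x)=\sum_{i\le k}x_{2i-1}x_{2i}$ on $\mathbb F_2^{2k}$. Put
\[
F=\{c:q(c)=1\},\qquad f=|F|=(t-\sqrt t)/2,\qquad \chi_c(x)=(-1)^{q(c+x)+q(c)+q(x)} .
\]
The $\chi_c$, $c\in\mathbb F_2^{2k}$, are the characters of the group. Let $N$ be the $t\times t$ zero-one matrix with entries $q(x+y)$. Since $\sum_x(-1)^{q(x)}\chi_c(x)=(-1)^{q(c)}\sqrt t$, the characters are eigenvectors of $N$, and
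\begin{equation}\label{N}
N\chi_0=f\chi_0,\qquad N\chi_c=\tfrac12\sqrt t\,\chi_c\ \ (c\in F),\qquad \trace N=0,\qquad \|N\|_F^2=tf .
\end{equation}

For each word $w$ of length $|w|\le L$ over the alphabet $F$, take a \emph{cell} of $t$ nodes indexed by $\mathbb F_2^{2k}$. Two distinct nodes $x,y$ of a cell are adjacent if $q(x+y)=0$. Thus $N$ marks the \emph{missing pairs} of the cell. Every node of the cell $w$ is adjacent to every node of the cell $w^-$. Each leaf cell also has $m$ \emph{pendant} nodes of its own, each adjacent to all nodes of that cell. This defines $G$.

Let $\chi_{w,c}$ be $\chi_c$ placed on the cell $w$. Let $D$ be the adjacency matrix of the edges inside cells and the edges at pendant nodes. For $\rho\le1/8$ and a small $\tau>0$ define
\begin{equation}\label{Theta2}
K=\frac1t\sum_{|w|<L}\sum_{c\in F}\big(\chi_{wc,0}\chi_{w,c}^T+\chi_{w,c}\chi_{wc,0}^T\big),\qquad \Theta_0=I-\rho K,\qquad \Theta^*=\Theta_0+\tau D .
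\end{equation}
The matrix $K$ exchanges orthogonal vectors in pairs, so $\|K\|_2=1$. Also $\|D\|_2\le t+m$. The graph of $\Theta^*$ is exactly $G$, and its edge weights are $\pm\rho/t$ and $\tau$. Its degree and treewidth are bounded in terms of $t$ and $m$.

\begin{lemma}\label{lm-sym}
There is a group of signed permutations of the variables that preserves $\Theta^*$, maps cells to cells of the same depth, and uses a single sign on each cell. For each $l$, it is transitive on the missing pairs in the cells of depth $l$.
\end{lemma}

Regard each pendant node as a further cell, and write $v\sim w$ for adjacent cells. The cells form a tree. For a positive-definite $\Sigma$ and a word $w$, put
\begin{equation}\label{g}
g_w(\Sigma)=\Big\langle N,\ \Sigma_{ww}^{-1}+\sum_{v\sim w}\Sigma_{ww}^{-1}\Sigma_{wv}\big(\Sigma_{vv}-\Sigma_{vw}\Sigma_{ww}^{-1}\Sigma_{wv}\big)^{-1}\Sigma_{vw}\Sigma_{ww}^{-1}\Big\rangle .
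\end{equation}
If the blocks of $\Sigma^{-1}$ between distinct nonadjacent cells vanish, the density factorizes along the tree rooted at $w$. The second argument in (\ref{g}) is then $(\Sigma^{-1})_{ww}$; see also \cite{Lauritzen96}. Consequently,
\begin{equation}\label{gzero}
g_w(\Sigma)=0\quad\hbox{for all $w$ whenever }\Sigma^{-1}\in\calM(G).
\end{equation}
These are local equations for the fitted covariances of the missing pairs. We shall see that they multiply the average error by about
\begin{equation}\label{gain}
a=\frac{\rho^2f}{2\sqrt t}
\end{equation}
at each step toward the root. For fixed $\rho$ this is of order $\sqrt f$, so the total gain is nearly $\sqrt p$.

\section{Estimation after model selection}
Sun and Zhang \cite{SunZ13} showed that, under (G2), their error bounds survive when each selected column is refitted by least squares. For the joint likelihood the corresponding statement is false, even if the selection makes no mistakes.

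\begin{corollary}\label{cor}
In the models of Theorems \ref{linear} and \ref{quadratic}, with probability tending to one, no Gaussian or Ising parameter $\Theta$, respectively, has all three of the following properties:

(a) $\|\Theta-\Theta^*\|_{\max}<c/2$;

(b) $\Theta$ has no more nonzero off-diagonal entries than $\Theta^*$;

(c) $\Sigma(\Theta)_{jk}=\Sbar_{jk}$ whenever $j=k$ or $|\Theta_{jk}|>c/2$.
\end{corollary}

Indeed, (a) implies $|\Theta_{jk}|>c/2$ on every edge of $G$. Then (b) gives $\Theta\in\calM(G)$, and (c) gives (\ref{score}). So $\Theta$ is the MLE, which contradicts (a).

The corollary covers three common procedures. The first selects the graph consistently and then refits by maximum likelihood, as in \cite{ZhouRXB11}. The second is best subset selection, which maximizes the likelihood over all graphs with the true number of edges. Both satisfy (b) and (c) with probability tending to one, and are therefore inconsistent. The third penalizes the off-diagonal entries with a function that is constant beyond $c/2$. Examples are the $\ell_0$ penalty, and SCAD \cite{FanL01} or MCP \cite{Zhang10} with a fixed shape parameter and a penalty level tending to zero. Every stationary point satisfies (c), so no stationary point is consistent for both estimation and selection.

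In particular, the oracle property of concave penalized likelihood cannot be proved for $p\ge n^{2+\eps}$ from conditions on the eigenvalues, the degree and the signal strength alone.

\section{Discussion}
In our Gaussian examples a model that is too large does better than the true one. Each graph is contained in a decomposable graph of bounded degree. The MLE on that graph is a signed sum of inverses of small submatrices of $\Sbar$ \cite{Lauritzen96}, and has error $O_P(\sqrt{(\log p)/n})$. Regression methods avoid the problem for a similar reason. They use the sample covariances among the neighbors of a node, whether or not these neighbors are adjacent. The MLE replaces the sample covariances of nonadjacent nodes with fitted values, and these carry the bias.

Our lower bounds concern the worst case. The constant $M$ in Theorem \ref{linear} and the degree in Theorem \ref{quadratic} grow as $\eps\to0$, and the latter is very large. We do not determine the critical exponent for given $d$ and $M$, or the behavior at $\nu=\nu^*$. Our Ising models have no external field and are at low temperature. Corollary \ref{cor} does not exclude consistent stationary points with false edges. We have also not studied full posterior distributions or the bias correction of \cite{Firth93}.

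\section{Proofs}
We use the following standard facts about Gaussian data. For a fixed symmetric $\Lambda$, let $\sigma=\|(\Sigma^*)^{1/2}\Lambda(\Sigma^*)^{1/2}\|_F$. Then
\begin{equation}\label{bernstein}
\Var\langle\Lambda,W\rangle=2\sigma^2/n,\qquad P\{|\langle\Lambda,W\rangle|>x\sigma\}\le2e^{-c_1n\min(x,x^2)}
\end{equation}
with a numerical constant $c_1>0$. For Ising data, Hoeffding's inequality gives the same tail bound for the entries of $W$, with $\sigma=1$.

\paragraph{Proof of Theorem \ref{upper}.}
(i) For $\Delta=\Pi\Delta$ put $U=(\Sigma^*)^{1/2}\Delta(\Sigma^*)^{1/2}$. These matrices form a space of dimension at most $(d+1)p$. Let $Z$ be the projection of $(\Theta^*)^{1/2}W(\Theta^*)^{1/2}$ on this space. By (\ref{bernstein}), $\E\|Z\|_F^2\le2(d+1)p/n$. If $\|U\|_F\le1/2$, moving from $\Theta^*$ to $\Theta^*+\Delta$ changes $\langle\Sbar,\Theta\rangle-\log\det\Theta$ by
\[
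\langle Z,U\rangle+\trace U-\log\det(I+U)\ge\|U\|_F^2/4-\|Z\|_F\|U\|_F .
\]
By convexity, if $\|Z\|_F<1/8$, the minimizer exists and has $\|U\|_F\le4\|Z\|_F$. Finally $\|\Delta\|_2\le M\|U\|_F$.

(ii) The operator $\calL$ is self-adjoint with eigenvalues at least $M^{-2}$. Each entry of $\Delta_1$ in (\ref{expansion}) is therefore of the form $\langle\Lambda,W\rangle$ with $\|\Lambda\|_F\le M^2$. By (\ref{bernstein}), $\|\Delta_1\|_2=O_P(\sqrt{(\log p)/n})$ and $\|\Delta_1\|_F=O_P(\sqrt{p/n})$. At $\Theta_1=\Theta^*+\Delta_1$ the gradient of the objective is exactly
\[
\Pi(\Sbar-\Theta_1^{-1})=-\Pi(\Sigma^*\Delta_1\Theta_1^{-1}\Delta_1\Sigma^*).
\]
Its Frobenius norm is $O_P(\|\Delta_1\|_2\|\Delta_1\|_F)=O_P(\sqrt{p\log p}\,/n)=o_P(1)$. With probability tending to one, the objective is uniformly strongly convex on a Frobenius ball of fixed radius around $\Theta_1$. Hence $\|\hT-\Theta_1\|_F=O_P(\sqrt{p\log p}\,/n)$.

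(iii) Let $\Theta\in\calM(G)$ with $\|\Theta-\Theta^*\|_{\max}=x\le1$. For an edge $\{j,k\}$, $-4\Theta_{jk}$ is the log odds ratio of the two variables given their other neighbors. It is determined by four probabilities involving at most $2d$ variables, each bounded below by a constant depending on $d$ and $M$. Hence $x$ is at most a constant times the total variation distance between the two distributions. Their Hellinger affinity is then at most $1-c_2x^2$, with $c_2=c_2(d,M)>0$. Writing $\ell$ for the log-likelihood, Markov's inequality for $\exp\{(\ell(\Theta)-\ell(\Theta^*))/2\}$ gives
\[
P\{\ell(\Theta)\ge\ell(\Theta^*)-2\}\le e^{1-c_2nx^2}.
\]
Let $s\le dp$ be the number of edges. Changing each edge weight by at most $1/(ns)$ changes $\ell$ by at most $2$. The sphere $\|\Theta-\Theta^*\|_{\max}=x$ has a net of this mesh with at most $(Cns)^s$ points. For $x^2=C'(p\log n)/n$ with a large $C'$, the union bound gives $\ell<\ell(\Theta^*)$ on the whole sphere with probability tending to one. By concavity the MLE then exists and lies inside the sphere. \qed

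\paragraph{Proof of Lemma \ref{lm-link}.}
The substitution $(u,x,y)\mapsto(-u,-y,-x)$ acts on $T$ as a signed permutation $P$. It involves only the coordinates containing $x$ or $y$, and $P\vt^*=\vt^*$. Since it reverses $uu'$, we have $B(P\vt)=-B(\vt)$ and $A_i(P\vt)=A_i(\vt)$. The same holds for the signed permutation $P'$ obtained from the primed variables. Thus $B(\vt^*)=0$, and $\nabla B(\vt^*)$ is reversed by both $P$ and $P'$. Every coordinate is fixed by one of them, so $\nabla B(\vt^*)=0$. Moreover $P^THP=-H$ and $P^T\Gamma_0P=\Gamma_0$.

The Hessian of $\Psi_\vt(u,u')$ in $\vt$ is $\Cov(T\mid u,u')$. For $u,u'\in\{-1,1\}$ it is positive-definite, because the coordinates of $T$ are then distinct nonconstant monomials in $\xi$, up to sign. By (\ref{Psi}), $\Gamma_0$ is the average of $\Cov(T\mid u,u')$ over these four values, and $H$ is the average of $uu'\Cov(T\mid u,u')$. Hence $\Gamma_0$ is positive-definite, and the symmetry gives $\trace(\Gamma_0^{-1}H)=0$.

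The entry of $H$ for the coordinates $ux$ and $u'x'$ is the average of $\Cov(x,x'\mid u,u')$. Given $(u,u')$, the variables $x,z,z',x'$ form a Markov chain in which each conditional mean is a strictly increasing affine function of the preceding variable. So this covariance is positive and $H\ne0$. Expanding $\Gamma_r^{-1}$ proves the lemma with $\beta=\trace\{(\Gamma_0^{-1}H)^2\}/2>0$. \qed

\paragraph{Proof of Lemma \ref{lm-channel}.}
For $h=0$ and any $r$, the moments are reproduced by two independent regressions with slopes $a_1=S_{uv}/S_{vv}$ and $a_2=S_{u'v'}/S_{v'v'}$. The Jacobian of the moments with respect to the $b_i$ is the expected conditional covariance of the corresponding statistics, which is positive-definite. The implicit function theorem and the compactness of $[0,3/4]$ give a smooth solution, with bounded derivatives, for small $\delta$ and $|h|$.

At $h=0$ we have $R=a_1a_2r$, and $\tih=0$ for all values of the $b_i$. The partial derivative of the log normalizer in $h$ is then $\E(uu'\mid v,v')=a_1a_2vv'$. Hence the total derivative of $\tih$ at $h=0$ is $a_1a_2$. Since $a_1a_2=\theta^2\{1+O(\delta)\}$, (\ref{transfer}) follows. \qed

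\paragraph{Proof of Theorem \ref{linear}.}
Put $\gamma=\eps/100$. Fix $\theta<1$ so close to one that $2\theta^4\ge3/2$ and $\theta^{-4}\le(2\theta^4)^\gamma$. Small constants $\kappa\le1/4$ and $\eta_0\le1$ will be chosen below, in this order. Constants in $O(\cdot)$ may depend on $\theta$ but not on $\kappa$ or $\eta_0$. Let $L$ be the largest integer with $\eta=(2\theta^4)^L/n\le\eta_0$. Then
\[
\eta\ge\eta_0/2,\qquad \theta^{-4L}\le n^\gamma,\qquad \eta n\le2^L\le n^{1+\gamma}.
\]
For large $n$ the model of Section \ref{sec-trees} has fewer than $p$ nodes. We add isolated nodes and ignore them from now on. The correlation of each pair of leaves is $r^*=\theta^{2L}/2\ge n^{-\gamma/2}/2$, and $r^*\to0$. Let $l_1=\lfloor L/3\rfloor$. A \emph{block} is the set of leaves below a word of length $l_1$. Each block has $N_1=2^{L-l_1}\le2n^{0.68}$ leaves.

\emph{Step 1: the noise.} With probability tending to one, $\|W\|_{\max}\le\delta/2$, where $\delta=C\sqrt{(\log n)/n}$. For a leaf $v$, let $V_v$ be the sample average of $T-\E(T\mid u_v,u'_v)$ in its link. Since $\nabla B(\vt^*)=0$,
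\begin{equation}\label{V}
V_v=\overline T_v-\nabla A_0(\vt^*)-\Sbar_{u_vu_v}\nabla A_1(\vt^*)-\Sbar_{u'_vu'_v}\nabla A_2(\vt^*),
\end{equation}
where $\overline T_v$ is the sample average of $T$. This is a linear function of $W$, so $\|V_v\|_2=O(\delta)$. Put $Q_v=V_v^T\Gamma_{r^*}^{-1}H\Gamma_{r^*}^{-1}V_v/2$.

Given the data on the trees, the $V_v$ are independent with mean zero. Their conditional covariance is $1/n$ times the sample average of $\nabla^2\Psi_{\vt^*}(u_v,u'_v)$, that is, $\{\Gamma_{r^*}+O(\delta)\}/n$. By Lemma \ref{lm-link} and $\delta=o(r^*)$, the conditional mean of $Q_v$ is $-\beta r^*\{1+o(1)\}/n$. The conditional mean of $\|V_v\|_2^2$ is $O(1/n)$.

Also $\E\|V_v\|_2^4=O(n^{-2})$. By Chebyshev's inequality, the block average of $Q_v$, or of $\|V_v\|_2^2$, differs from its conditional mean by more than $n^{-1-\gamma}$ with probability $O(n^{2\gamma}/N_1)$. There are $2^{l_1}$ blocks, and $2^{l_1}n^{2\gamma}/N_1\le n^{2\gamma}2^{-L/3}\to0$. Thus, with probability tending to one, uniformly over the blocks,
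\begin{equation}\label{blocks}
\frac1{N_1}\sum_vQ_v=-\frac{\beta r^*}{n}\{1+o(1)\},\qquad \frac1{N_1}\sum_v\|V_v\|_2^2=O(1/n).
\end{equation}
The rest of the proof is deterministic on these events. Let $S$ be $\Sbar$, or $\Sigma(\Theta)$ for some $\Theta$ satisfying (\ref{tolerance}). Then $\|\Pi S-\Pi\Sigma^*\|_{\max}\le\delta$. We construct a member of $\calM(G)$ with moments $\Pi S$ and a large error on the root edge. Since $\Theta\mapsto\Pi\Sigma(\Theta)$ is one-to-one, this proves both claims.

\emph{Step 2: a fixed point problem.} The unknowns are the fitted cross moments $r_w$ of the pairs $(u_w,u'_w)$, $w\ne\emptyset$. We let them range over the box
\begin{equation}\label{box}
\big|\theta^{-2|w|}r_w-1/2\big|\le\kappa ,
\end{equation}
and put $r_\emptyset=S_{u_\emptyset u'_\emptyset}$. Given a point of the box, choose the parameter $\vt_v$ of the link at the leaf $v$ to solve
\begin{equation}\label{linkfit}
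\nabla A_0(\vt_v)+S_{u_vu_v}\nabla A_1(\vt_v)+S_{u'_vu'_v}\nabla A_2(\vt_v)+r_v\nabla B(\vt_v)=T_v(S),
\end{equation}
where $T_v(S)$ lists the entries of $S$ that correspond to $T$. Then, using the functions of Lemma \ref{lm-channel} for each parent and child, define upward
\begin{equation}\label{up}
h_v=B(\vt_v)\quad(|v|=L),\qquad h_w=\tih(h_{w0},r_w)+\tih(h_{w1},r_w)\quad(|w|<L).
\end{equation}
Finally, define downward $r'_\emptyset=r_\emptyset$ and $r'_w=R(h_w,r'_{w^-})$. Steps 3 and 4 show that $(r_w)\mapsto(r'_w)$ is a well defined continuous map of the box into itself.

\emph{Step 3: the upward pass.} Since $r_v\to0$ and $\Gamma_0$ is positive-definite, the implicit function theorem gives a solution of (\ref{linkfit}) near $\vt^*$ that is continuous in $r_v$. By (\ref{V}) and $\nabla B(\vt^*)=0$,
\[
\vt_v-\vt^*=\Gamma_{r_v}^{-1}V_v+O(\delta^2+n^{-1/2-\eps}).
\]
We have $|r_v-r^*|\le2\kappa r^*$. Expanding $B$ to second order, we obtain $h_v=O(\delta^2)$ and
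\[
h_v=Q_v+O(\kappa r^*\|V_v\|_2^2)+O(\delta^3+\delta n^{-1/2-\eps}).
\]
The last term is $o(r^*/n)$. By (\ref{blocks}), we can fix $\kappa$ so that the average of $-h_v$ over each block lies between $0.9\beta r^*/n$ and $1.1\beta r^*/n$ for large $n$.

For large $n$, (\ref{transfer}) gives $|\tih(h,r)|\le|h|$ when $|h|\le n^{-1/4}$. By induction,
\begin{equation}\label{crude}
|h_w|\le2^{L-|w|}\max_v|h_v|=O(N_1\delta^2)\le n^{-1/4}\qquad(|w|\ge l_1).
\end{equation}
For $|w|=l_1$ it follows from (\ref{transfer}) and (\ref{up}) that
\[
h_w=\theta^{2(L-l_1)}\sum_vh_v\{1+O(Ln^{-1/4})\},
\]
where the sum is over the block below $w$. Here $\delta^2Ln^{-1/4}=o(r^*/n)$. With
\[
\mu_l=(2\theta^2)^{L-l}\beta r^*/n=(\beta\eta/2)(2\theta^2)^{-l},
\]
we conclude that $-h_w/\mu_{l_1}\in[0.8,1.2]$ for all $|w|=l_1$.

At each higher level, the ratio $-h_w/\mu_{|w|}$ is the average of the ratios at the two children, each multiplied by a factor $1+O(\delta+|h_{wi}|)$. Since $\sum_{l\le l_1}(\delta+\mu_l)=O(\eta_0)+o(1)$, induction gives, for small $\eta_0$ and large $n$,
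\begin{equation}\label{fine}
\mu_{|w|}/2\le-h_w\le2\mu_{|w|}\qquad(|w|\le l_1).
\end{equation}
In particular $|h_w|\le c_\theta$ for all $w$, so Lemma \ref{lm-channel} applies throughout.

\emph{Step 4: the downward pass.} As long as $r'_{w^-}\in[0,3/4]$, (\ref{transfer}) gives
\[
\theta^{-2|w|}r'_w=\theta^{-2|w^-|}r'_{w^-}\{1+O(\delta)\}+O(\theta^{-2|w|}|h_w|).
\]
By (\ref{crude}) and (\ref{fine}), the accumulated deviation from $1/2$ along a path is
\[
O\Big(L\delta+\eta\sum_{l\ge0}(2\theta^4)^{-l}+Ln^{\gamma/2-1/4}\Big)=O(\eta_0)+o(1).
\]
This is at most $\kappa$ for small $\eta_0$ and large $n$. Hence $(r'_w)$ satisfies (\ref{box}), and Brouwer's theorem provides a fixed point.

\emph{Step 5: the fitted distribution.} Give the root pair the Gaussian or Ising distribution whose second moments are those of $S$. Generate the other pairs from (\ref{channel}) with $h=h_w$, and the links with parameters $\vt_v$. At the fixed point the pair $w$ has cross moment $r_w$. By Lemma \ref{lm-channel} and (\ref{linkfit}), the joint distribution has moments $\Pi S$.

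Its log density is a quadratic form, and the only products in it that are not edges of $G$ are $u_wu'_w$, $w\ne\emptyset$. The coefficient of $u_wu'_w$ is $h_w$ minus the contributions of the normalizers directly below $w$. This is zero by (\ref{up}). So the distribution belongs to $\calM(G)$.

The coefficient of $u_\emptyset u'_\emptyset$ is the coupling in the distribution of the root pair, minus $h_\emptyset$. That coupling is within $O(\delta)$ of the true weight of the root edge. By (\ref{fine}), the error on this edge is at least $\mu_0/2-O(\delta)\ge\beta\eta_0/10$ for large $n$. \qed

\paragraph{Proof of Lemma \ref{lm-sym}.}
Fix a cell $w$, a linear isometry $O$ of $q$ and $z\in\mathbb F_2^{2k}$. Permute the nodes of the cell by $x\mapsto Ox+z$. This preserves $N$ and $\chi_0$, and sends $\chi_c$ to $\pm\chi_{Oc}$. For each $c\in F$, move the subtree rooted at $wc$ to the position of the subtree rooted at $w(Oc)$. Multiply all its variables, including the pendant ones, by the same sign $\pm$. The resulting signed permutation preserves $K$ and $D$.

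By Witt's theorem, an isometry between subspaces of a quadratic space with nondegenerate polar form extends to the whole space \cite{Taylor92}. So the isometries $O$ are transitive on $F$. The maps above therefore generate a group that is transitive on the cells of each depth and on the missing pairs in each cell. \qed

\medskip
The proof of Theorem \ref{quadratic} needs a variance bound whose leading constant does not depend on the degree.

\begin{lemma}\label{lm-var}
Suppose the model is Gaussian and $\|\Sigma^*\|_2\le2$. Let $Y$ be a locally Lipschitz function of $\Pi\Sbar$, with local Lipschitz constant $\ell(\Sbar)$ in the Frobenius norm. Then
\[
\Var Y\le(8/n)\,\E\big[\{2+(d+1)\|W\|_{\max}\}\,\ell^2(\Sbar)\big].
\]
\end{lemma}

\paragraph{Proof.} Let $J_j$ consist of $j$ and its neighbors. Then $\|\Sbar_{J_jJ_j}\|_2\le b$, where $b=2+(d+1)\|W\|_{\max}$. A perturbation $U$ of $X$ changes $\Pi\Sbar$ by $\Pi(X^TU+U^TX)/n$ to first order, and
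\[
\|\Pi(X^TU)\|_F^2=\sum_j\|X_{*,J_j}^TU_{*,j}\|_2^2\le nb\|U\|_F^2 .
\]
Hence $\|\nabla_XY\|_F^2\le4b\ell^2/n$. The Gaussian Poincar\'e inequality states that $\Var Y\le\|\Sigma^*\|_2\,\E\|\nabla_XY\|_F^2$, which completes the proof. \qed

\paragraph{Proof of Theorem \ref{quadratic}.}
Put $\rho=\eps/8$. Since $f\ge t/4$, the gain (\ref{gain}) satisfies $\rho^2\sqrt f/4\le a\le\sqrt f$. Fix $t$ so large that $\phi=8/a\le1/2$ and $f\le\phi^{-2-\eps/2}$. Let $L$ be the smallest integer with $\phi^L\le1/n$, and take the model of Section \ref{sec-cells}. It has $p_1\le(2t+m)f^L\le(2t+m)fn^{2+\eps/2}$ nodes.

Throughout this proof, $C$ and the constants in $O(\cdot)$ depend only on $\rho$ and $t$, and not on $m$. We put $\tau=\omega/m^2$. We choose first a small $\omega$, then a large $m$, and then let $n\to\infty$. We require $2t\omega\le\rho$, so that $\|\Theta^*-I\|_2\le2\rho\le\eps$. Let
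\[
\calK=\{\Theta\in\calM(G):\|\Theta-\Theta^*\|_2\le\tau\},
\]
and let $\calE$ be the event that the MLE exists and belongs to $\calK$. We shall prove that $P(\calE)\le1/2$ for large $n$.

This implies the theorem. Take $\lfloor p/p_1\rfloor$ independent copies of the model and add isolated nodes. The number of copies tends to infinity, so with probability tending to one $\|\hT-\Theta^*\|_2>\tau$, and then $\|\hT-\Theta^*\|_{\max}>\tau/(d+1)$.

\emph{Step 1: the error is nearly constant on each level.} Let $\tT$ maximize the likelihood over the compact convex set $\calK$. Put $\tS=\tT^{-1}$, $E=\tS-\Sigma^*$ and $\Sigma_0=\Theta_0^{-1}$. On $\calE$ we have $\Pi E=\Pi W$. All members of $\calK$ have eigenvalues in $[1/2,2]$, and their inverses are within $O(\omega/m)$ of $\Sigma_0$ in the spectrum norm.

On $\calK$ the function $-\log\det\Theta$ is strongly convex with modulus $1/4$. So $\tT$ is a $4$-Lipschitz function of $\Pi\Sbar$, and $\tS$ is a $16$-Lipschitz function, in the Frobenius norm. By (\ref{bernstein}), all moments of $\|W\|_{\max}$ are of the order of the corresponding powers of $\sqrt{(\log n)/n}$. Lemma \ref{lm-var} then shows that each entry of $E$ has variance at most $C/n$ for large $n$.

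Let $s_l$ be the average of the entries of $E$ over the missing pairs in the cells of depth $l$, with $s_{-1}=s_{L+1}=0$. Then $|s_l|\le C\omega$. On the entries used by the functions (\ref{g}), write
\[
E=E^{(1)}+E^{(2)}+\Pi E .
\]
Here $E^{(1)}$ equals $s_{|w|}N$ on each cell $w$ and is zero elsewhere, and $E^{(2)}$ is supported on the missing pairs. The estimator $\tT$ is equivariant under the group of Lemma \ref{lm-sym}, so the entries of $E$ on the missing pairs of a given depth have a common mean. Thus each entry of $E^{(2)}$ has mean zero and second moment at most $C/n$.

\emph{Step 2: a recursion for $s_l$.} By (\ref{gzero}), $g_w(\tS)=g_w(\Sigma^*)=0$. Each term of (\ref{g}) is a smooth function of the entries on at most two cells, with derivatives up to order three bounded by $C$ along the segment from $\Sigma^*$ to $\tS$.

For a leaf $w$, we have $(\Sigma_0)_{ww}^{-1}=I-\rho^2\chi_0\chi_0^T/t$. Put $Q=(\Sigma_0)_{ww}^{-1}N(\Sigma_0)_{ww}^{-1}$. For a pendant node $y$ at $w$, $(\Sigma_0)_{wy}=0$ and $(\Sigma_0)_{yy}=1$. Hence the term of $y$ in (\ref{g}) has zero gradient at $\Sigma_0$, and its second order part there is $E_{yw}QE_{wy}$. Along the segment, its first two derivatives differ from their values at $\Sigma_0$ by $O(\omega/m)$. Taylor's formula therefore gives, for every word $w$,
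\begin{equation}\label{taylor}
0=\langle\nabla g_w(\Sigma^*),E\rangle+\sum_yE_{yw}QE_{wy}+O\Big(\sum_{v\sim w}\pi_v\|E_{w\cup v,w\cup v}\|_F^2\Big).
\end{equation}
Here $y$ runs over the pendant nodes at $w$, if any. The weight $\pi_v$ is $1/m$ for a pendant node and one otherwise.

We average (\ref{taylor}) over $|w|=l$ and write $\Lambda_l$ for the average of $\nabla g_w(\Sigma^*)$. It is invariant under the group of Lemma \ref{lm-sym}, hence constant on the missing pairs of each depth. So $\langle\Lambda_l,E^{(2)}\rangle=0$. Each gradient has Frobenius norm at most $C$, and each entry occurs in at most $C$ of them. Hence $\|\Lambda_l\|_F^2\le Cf^{-l}$, and by (\ref{bernstein})
\[
\E|\langle\Lambda_l,\Pi W\rangle|\le C(nf^l)^{-1/2}\le C(1/n+f^{-l}).
\]

It remains to evaluate the gradient on $E^{(1)}$. Replacing $\Sigma^*$ by $\Sigma_0$ changes its coefficients by $O(\omega)$. In the basis formed by the characters and the pendant coordinates, $E^{(1)}$ is diagonal, and $\Sigma_0$ has only blocks of size one and the blocks of size two paired by $K$. So for small $x$ the inverse of $\Sigma_0+xE^{(1)}$ has no blocks between distinct nonadjacent cells, and $g_w$ is the inner product of its $(w,w)$ block with $N$. Differentiating at $x=0$ and using (\ref{N}), we find for $|w|=l$
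\begin{align*}
-\langle\nabla g_w(\Sigma_0),E^{(1)}\rangle
&=\big\langle N,\ s_lN+\rho^2(KE^{(1)}K)_{ww}\big\rangle\\
&=tf\,s_l+\rho^2\cdot f\cdot\tfrac12\sqrt t\,(fs_{l+1}+s_{l-1})\\
&=tf\{as_{l+1}+s_l+(a/f)s_{l-1}\}.
\end{align*}

On $\calE$, the average of the remainders in (\ref{taylor}) is at most $C(s_{l-1}^2+s_l^2+s_{l+1}^2)$ plus a weighted sum of squares of entries of $E^{(2)}$ and $W$, whose mean is at most $C/n$. Also $s_l^2\le C\omega|s_l|$. Put
\[
\zeta=f^{-L}\sum_{|w|=L}\sum_yW_{yw}QW_{wy}.
\]
We have shown that on $\calE$, for $0\le l\le L$,
\begin{equation}\label{recursion}
\Big|as_{l+1}+s_l+\frac af\,s_{l-1}-\frac{\zeta}{tf}1_{\{l=L\}}\Big|\le C\omega(|s_{l-1}|+|s_l|+|s_{l+1}|)+e_l ,
\end{equation}
where $e_l\ge0$ and $\E e_l\le C(1/n+f^{-l})$.

\emph{Step 3: a small error at the root forces a very small error at the leaves.} Take $\omega$ so small that the factor $C\omega$ in (\ref{recursion}) is at most $1/a$. Recall that $a\ge16$ and $a/f\le1/a$. For $l<L$, the numbers $\bar s_l=\E(|s_l|1_\calE)$ then satisfy
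\[
\bar s_{l+1}\le\frac\phi2\,\bar s_l+\frac{\phi^2}{16}\,\bar s_{l-1}+C(1/n+f^{-l}).
\]
Since $\bar s_0\le C$ and $1/f\le\phi\le1/2$, induction gives $\bar s_l\le C(\phi^l+1/n)$ with a larger $C$. By the choice of $L$, $\bar s_{L-1}+\bar s_L\le C/n$ and $f^{-L}\le1/n$. The case $l=L$ of (\ref{recursion}) now yields
\begin{equation}\label{small}
\E(|\zeta|1_\calE)\le C/n .
\end{equation}

\emph{Step 4: the pendant nodes force a larger one.} The vector $W_{wy}$ has mean zero and covariance
\[
(\Sigma^*_{yy}\Sigma^*_{ww}+\Sigma^*_{wy}\Sigma^*_{yw})/n=\{(\Sigma_0)_{ww}+O(\omega)\}/n .
\]
By (\ref{N}), $\trace\{Q(\Sigma_0)_{ww}\}=\trace\{(I-\rho^2\chi_0\chi_0^T/t)N\}=-\rho^2f$. Hence, for small $\omega$,
\[
\E\zeta=-(m/n)\{\rho^2f+O(\omega)\}\le-m\rho^2f/(2n).
\]
As a function of $\Pi\Sbar$, $\zeta$ has squared gradient norm at most $Cmf^{-L}\|W\|_{\max}^2$. By Lemma \ref{lm-var}, $\Var\zeta\le Cmf^{-L}(\log n)/n^2=o(n^{-2})$. Thus $|\zeta|\ge m\rho^2f/(4n)$ with probability tending to one. Together with (\ref{small}) and Markov's inequality, this gives $P(\calE)\le C/m+o(1)$. Since $C$ does not depend on $m$, we obtain $P(\calE)\le1/2$ for large $m$ and $n$. \qed

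\begin{thebibliography}{99}

\bibitem{BernsteinEA24}
D.~I. Bernstein, S.~Dewar, S.~J. Gortler, A.~Nixon, M.~Sitharam, and L.~Theran.
Maximum likelihood thresholds via graph rigidity.
{\em Annals of Applied Probability}, 34:3288--3319, 2024.

\bibitem{Besag75}
J.~Besag. Statistical analysis of non-lattice data.
{\em The Statistician}, 24:179--195, 1975.

\bibitem{Buhl93}
S.~L. Buhl. On the existence of maximum likelihood estimators for graphical Gaussian models.
{\em Scandinavian Journal of Statistics}, 20:263--270, 1993.

\bibitem{CaiLL11}
T.~Cai, W.~Liu, and X.~Luo. A constrained $\ell_1$ minimization approach to sparse precision matrix estimation.
{\em Journal of the American Statistical Association}, 106:594--607, 2011.

\bibitem{CoxS68}
D.~R. Cox and E.~J. Snell. A general definition of residuals.
{\em Journal of the Royal Statistical Society, Series B}, 30:248--275, 1968.

\bibitem{Dempster72}
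A.~P. Dempster. Covariance selection. {\em Biometrics}, 28:157--175, 1972.

\bibitem{EvansKPS00}
W.~Evans, C.~Kenyon, Y.~Peres, and L.~J. Schulman. Broadcasting on trees and the Ising model.
{\em Annals of Applied Probability}, 10:410--433, 2000.

\bibitem{FanL01}
J.~Fan and R.~Li. Variable selection via nonconcave penalized likelihood and its oracle properties.
{\em Journal of the American Statistical Association}, 96:1348--1360, 2001.

\bibitem{FanXZ14}
J.~Fan, L.~Xue, and H.~Zou. Strong oracle optimality of folded concave penalized estimation.
{\em Annals of Statistics}, 42:819--849, 2014.

\bibitem{Firth93}
D.~Firth. Bias reduction of maximum likelihood estimates. {\em Biometrika}, 80:27--38, 1993.

\bibitem{JankovaG18}
J.~Jankov\'a and S.~van~de Geer. Inference in high-dimensional graphical models.
arXiv:1801.08512, 2018.

\bibitem{KlivansM17}
A.~Klivans and R.~Meka. Learning graphical models using multiplicative weights.
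In {\em IEEE Symposium on Foundations of Computer Science}, 2017.

\bibitem{LamF09}
C.~Lam and J.~Fan. Sparsistency and rates of convergence in large covariance matrix estimation.
{\em Annals of Statistics}, 37:4254--4278, 2009.

\bibitem{Lauritzen96}
S.~L. Lauritzen. {\em Graphical Models}. Oxford University Press, 1996.

\bibitem{LiangJ08}
P.~Liang and M.~I. Jordan. An asymptotic analysis of generative, discriminative, and pseudolikelihood estimators.
In {\em International Conference on Machine Learning}, 2008.

\bibitem{LohW17}
P.-L. Loh and M.~J. Wainwright. Support recovery without incoherence: a case for nonconvex regularization.
{\em Annals of Statistics}, 45:2455--2482, 2017.

\bibitem{MeinshausenB06}
N.~Meinshausen and P.~B\"uhlmann. High-dimensional graphs and variable selection with the Lasso.
{\em Annals of Statistics}, 34:1436--1462, 2006.

\bibitem{NeymanS48}
J.~Neyman and E.~L. Scott. Consistent estimates based on partially consistent observations.
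{\em Econometrica}, 16:1--32, 1948.

\bibitem{Portnoy88}
S.~Portnoy. Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity.
{\em Annals of Statistics}, 16:356--366, 1988.

\bibitem{RavikumarWRY11}
P.~Ravikumar, M.~J. Wainwright, G.~Raskutti, and B.~Yu. High-dimensional covariance estimation by minimizing $\ell_1$-penalized log-determinant divergence.
{\em Electronic Journal of Statistics}, 5:935--980, 2011.

\bibitem{ReingoldVW02}
O.~Reingold, S.~Vadhan, and A.~Wigderson. Entropy waves, the zig-zag graph product, and new constant-degree expanders.
{\em Annals of Mathematics}, 155:157--187, 2002.

\bibitem{RothmanBLZ08}
A.~Rothman, P.~Bickel, E.~Levina, and J.~Zhu. Sparse permutation invariant covariance estimation.
{\em Electronic Journal of Statistics}, 2:494--515, 2008.

\bibitem{SunZ13}
T.~Sun and C.-H. Zhang. Sparse matrix inversion with scaled Lasso.
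{\em Journal of Machine Learning Research}, 14:3385--3418, 2013.

\bibitem{SurC19}
P.~Sur and E.~J. Cand\`es. A modern maximum-likelihood theory for high-dimensional logistic regression.
{\em Proceedings of the National Academy of Sciences}, 116:14516--14525, 2019.

\bibitem{Taylor92}
D.~E. Taylor. {\em The Geometry of the Classical Groups}. Heldermann, 1992.

\bibitem{Uhler12}
C.~Uhler. Geometry of maximum likelihood estimation in Gaussian graphical models.
{\em Annals of Statistics}, 40:238--261, 2012.

\bibitem{VuffrayMLC16}
M.~Vuffray, S.~Misra, A.~Lokhov, and M.~Chertkov. Interaction screening: efficient and sample-optimal learning of Ising models.
In {\em Advances in Neural Information Processing Systems}, 29, 2016.

\bibitem{Yuan10}
M.~Yuan. High dimensional inverse covariance matrix estimation via linear programming.
{\em Journal of Machine Learning Research}, 11:2261--2286, 2010.

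\bibitem{Zhang10}
C.-H. Zhang. Nearly unbiased variable selection under minimax concave penalty.
{\em Annals of Statistics}, 38:894--942, 2010.

\bibitem{ZhouRXB11}
S.~Zhou, P.~R\"utimann, M.~Xu, and P.~B\"uhlmann. High-dimensional covariance estimation based on Gaussian graphical models.
{\em Journal of Machine Learning Research}, 12:2975--3026, 2011.

\end{thebibliography}
\end{document}
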